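# Pairs of saddle connections in rank one: the sharp Diophantine condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fenves proved quadratic asymptotics for pairs of saddle connections with bounded cross product on balanced torus covers whose branch points are Diophantine and quadratically independent. We remove the balance and independence hypotheses, and replace the polynomial Diophantine condition by a subexponential one. For balanced covers the new condition is necessary and sufficient. For two branch points we find the exact size of the oscillation when it fails. On branched covers of non-arithmetic Veech surfaces, and on non-arithmetic genus two eigenforms, we show that the asymptotic holds for every surface, with no Diophantine condition.

## 1. Introduction

Let $S$ be a translation surface with a finite nonempty set $\Sigma$ of distinguished points containing the cone points. Let $\mathrm{Hol}(S)\subset\mathbb R^2$ be the collection of holonomy vectors of saddle connections. Unless stated otherwise, our results hold both for the set and for the multiset.

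Fix $A>0$ and a star body $\Omega\subset\mathbb R^4$ with continuous positive radial function, for example the unit ball. A *pair* is an element $(z,w)\in\mathrm{Hol}(S)^2$ with $|z\wedge w|\le A$. Let $N(R)$ be the number of pairs in $R\Omega$.

### Previous results

The asymptotic $N(R)\sim cR^2$ was proved for almost every surface in a stratum by Athreya, Fairchild and Masur [AFM]. Bonnafoux [Bo] extended this to all ergodic $\mathrm{SL}_2(\mathbb R)$-invariant measures.

To my knowledge, the best results for individual surfaces are those of Fenves [Fe]. Let $S\to E$ be a degree $d$ branched cover of a torus, and let $x_1,\dots,x_n$ be the images of the points of $\Sigma$. The cover is *balanced* if $\Sigma$ is the full preimage of $\{x_i\}$. The main theorem of [Fe] assumes that

1. the cover is balanced;
2. every difference $x_i-x_j$, $i\neq j$, satisfies a polynomial Diophantine condition;
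3. the lattice coordinates of $x_2-x_1,\dots,x_n-x_1$ satisfy no rational polynomial relation of degree at most two.

For unit area, the unit ball and the set count, its conclusion is
$$\lim_{R\to\infty}\frac{N(R)}{R^2}=\frac{6d}{\pi}+\pi dn(n-1)+12d\sum_{1\le t\le dA}\frac{\varphi(t)}t+d^2\big(2\pi^2n^2(n-1)^2+24n(n-1)\big)A. \tag{1}$$
The proof rests on a theorem of Margulis and Mohammadi [MM]. The paper [Fe] also treats Veech surfaces and asks about their branched covers. It announces, jointly with Fairchild, Katipearachchi and Masur, torus covers with superquadratic growth.

For the related pair correlation of directions in one affine lattice, sufficient Diophantine conditions are due to El-Baz, Marklof and Vinogradov [EMV] and to Kim and Marklof [KM]. The condition in [KM] covers Brjuno vectors.

### New results

Let $G=\mathrm{SL}_2(\mathbb R)$, let $M=\overline{GS}$, and let $\mu$ be the affine probability measure on $M$ [EMM]. Write $TM\subset H^1(S,\Sigma;\mathbb R)$ for the real subspace on which the cone over $M$ is modelled, and $p$ for the projection to absolute cohomology. We say $S$ has *rank one* if $\dim p(TM)=2$. Branched covers of tori and of Veech surfaces have rank one, as do genus two eigenforms.

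With $e_\theta=(\cos\theta,\sin\theta)$, define
$$c_M=\int_0^{2\pi}\!\!\int_M\#\big\{\text{pairs }(z,w)\text{ on }Y:\ |z_2|<z_1/2,\ (z_1e_\theta,w_1e_\theta)\in\Omega\big\}\,d\mu(Y)\,d\theta. \tag{2}$$
We will see that this is finite in rank one.

Let $\psi(q)=q\prod_{\ell\mid q}(1+1/\ell)$ be Dedekind's function, where $\ell$ runs over primes. For a lattice $\Lambda$ and $\xi\notin\mathbb Q\Lambda$, put
$$\beta(\xi)=\limsup_{q\to\infty}\frac{\log\big(1/\operatorname{dist}(q\xi,\Lambda)\big)}{\psi(q)}\in[0,\infty].$$
Put $\beta(\xi)=0$ for $\xi\in\mathbb Q\Lambda$.

**Theorem A.** Let $S\to\mathbb R^2/\Lambda$ be any branched cover, with any set $\Sigma$ as above, scaled so that $\Lambda$ has covolume one. Put $\beta=\max_{i,j}\beta(x_i-x_j)$. There is $C=C(S,\Omega,A)$ such that:

1. $c_M\le\liminf N(R)/R^2\le\limsup N(R)/R^2\le c_M+C\beta$. In particular $N(R)\sim c_MR^2$ if $\beta=0$.
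2. If the cover is balanced, then $\limsup N(R)/R^2\ge c_M+\beta/C$. Thus $N(R)\sim c_MR^2$ **if and only if** $\beta=0$, and $N(R)=O(R^2)$ **if and only if** $\beta<\infty$.
3. Suppose the cover is balanced, $n=2$ and $\beta<\infty$. For the unit ball and the set count, the set of limit points of $N(R)/R^2$ is exactly $[c_M,\ c_M+24\beta]$.

**Corollary.** Take a unit-area balanced cover for which $x_2-x_1,\dots,x_n-x_1$ satisfy no integer linear relation in $E$. Then (1) holds if and only if $\beta=0$.

For example, if $\Lambda=\mathbb Z^2$ and $\xi=(\alpha,0)$ with $\alpha$ irrational, then $\beta(\xi)=\limsup(\log q_{k+1})/\psi(q_k)$, where the $q_k$ are the continued fraction denominators of $\alpha$. So $\beta$ takes every value in $[0,\infty]$, and it vanishes for many Liouville numbers.

Put $g_{R,\theta}=\mathrm{diag}(R^{-1},R)\,r_{-\theta}$, where $r_\theta$ is rotation by $\theta$. Consider the following property.

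**(E)** The circles $\{g_{R,\theta}S\}_{\theta}$ equidistribute to $\mu$ as $R\to\infty$.

Property (E) is known for branched covers of tori and of Veech surfaces, with marked points allowed [EMS, EMaMo]. It is also known for genus two eigenforms [BSW], and for rank one loci of rel dimension one [CWY, Theorem 7.4]. Solan has announced it for all surfaces [So2]; we do not use that announcement.

**Theorem B.** Let $S$ be any rank one surface that is not a branched cover of a torus. Then $N(R)=O(R^2)$ and
$$\frac1{\log R}\int_1^R\frac{N(r)}{r^2}\,\frac{dr}r\longrightarrow c_M .$$
If (E) holds, then $N(R)\sim c_MR^2$. In particular, this asymptotic holds unconditionally for **every** branched cover of a non-arithmetic Veech surface and **every** genus two eigenform of nonsquare discriminant.

Both theorems follow from a criterion in terms of cylinders of small area, Theorem C below. That criterion is also necessary and sufficient for unbalanced covers, but for them I do not prove that $\beta=0$ is necessary. I also do not evaluate (2) in closed form outside the setting of the Corollary.

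The use of circle averages follows [EM, AFM], and the separation of a cuspidal part follows [EMV]. Section 5 uses an argument of Furstenberg and Kifer [FK] and the Margulis functions of [EMM]. The idea of exploiting non-arithmeticity through Galois conjugate bundles comes from [EFW]; compare also Solan's critical exponent gap [So1].

Implied constants may depend on $S$, $\Omega$ and $A$.

## 2. Cylinders in rank one

From now on $S$ has rank one. Cylinders are maximal and have no point of $\Sigma$ in their interior. We use three known facts.

* Every direction containing a cylinder decomposes into cylinders, and these stay parallel under small deformations in $M$ [Wr2].
* Let $l_i$ be the circumferences of these cylinders and $I_i\in H^1(S,\Sigma;\mathbb R)$ the classes dual to their core curves. The ratios $l_i/l_j$ and the space $V=\{(s_i):\sum s_iI_i\in TM\}$ range over finite sets depending only on $M$ [MW, Theorem 5.1].
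* Every surface in $M$ has a cylinder of circumference $O(1)$ [Vo].

In each cylinder direction of $S$, choose one vector $u$ whose length is uniformly comparable to the circumferences. Let $\mathcal U$ be the set of these vectors, so $|u|\gtrsim1$ on $\mathcal U$. Let $a(u)$ be the smallest area of a cylinder in direction $u$. For $g\in G$ put $\ell(g)=\min_{u}|gu|$. Then $\ell(g)\lesssim 1$.

**Lemma 1.**

(a) Distinct $u,u'\in\mathcal U$ satisfy $|u\wedge u'|\gtrsim1$. Hence $\#\{u:|gu|\le L\}\lesssim L^2$ uniformly for $g\in G$ and $L\ge1$.

(b) There are $O(1)$ saddle connections parallel to $u$, each of length $O(|u|)$. Every other saddle connection has $|z\wedge u|\gtrsim a(u)$.

(c) The holonomies with $0<|z\wedge u|\le B$ lie on $O_B(1)$ lines parallel to $u$. A segment of length $|u|$ in such a line contains $O_B(1)$ of them, counted with multiplicity.

*Proof.* (a) The largest cylinder in direction $u$ has area $\gtrsim1$, and some closed leaf in direction $u'$ crosses it. This gives the first claim. The vectors $gu$ of length at most $L$ therefore make angles $\gtrsim L^{-2}$ with each other.

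(b) Parallel saddle connections lie in cylinder boundaries. Any other saddle connection crosses a cylinder completely.

(c) Apply an element of $G$ so that $u=(1,0)$. Then $l_i\asymp1$. Let $h_i$ be the heights. The class $\sum h_iI_i$ is that of $dy$, so $(h_i)\in V$. The image of $V$ in the symplectic plane $p(TM)$ is isotropic, hence a line.

Consider a closed chain $\mathcal C$ of distinct cylinders, in which the top of each shares a saddle connection with the bottom of the next. On $V$, the functional $\sum_{i\in\mathcal C}s_i$ is evaluation on a closed curve. The functional $\sum_i s_il_i$ is the symplectic pairing with $dx$. Both factor through the line above, so on $V$
$$\sum_{i\in\mathcal C}s_i=\lambda\sum_is_il_i/l_1 ,$$
where $\lambda$ belongs to a finite set. Taking $s_i=h_i$ shows that $\lambda>0$ and that $\sum_{i\in\mathcal C}h_i=\lambda\operatorname{area}(S)/l_1\gtrsim1$.

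A saddle connection with $0<|z_2|\le B$ therefore makes $O_B(1)$ cylinder crossings. Define its type by its initial and final sectors and the sequence of horizontal saddle connections it crosses. There are $O_B(1)$ types, and the type determines $z_2$.

If $z_1$ is known up to $1$, then so is the horizontal displacement $z_1h_i/|z_2|$ in each crossing. This determines each winding number up to $O(1)$. The type and the winding numbers determine the homotopy class, and hence the saddle connection. ∎

We also need an averaging inequality. If $|v|\le L$ and $0<L'\le L$, then $|g_{L/L',\theta}v|\le2L'$ on a set of $\theta$ of measure $\gtrsim(L'/L)^2$. So for $\mathcal A\subset\mathcal U$ and $g\in G$,
$$\#\{u\in\mathcal A:|gu|\le L\}\lesssim\Big(\frac L{L'}\Big)^2\int_0^{2\pi}\#\{u\in\mathcal A:|g_{L/L',\theta}\,gu|\le2L'\}\,d\theta. \tag{3}$$

## 3. A geometric criterion

Define
$$t_R(u)=\frac1{|u|^2}\min\Big\{1,\frac{|u|}{R\,a(u)}\Big\},\qquad T(R,\varepsilon)=\sum_{|u|\le\varepsilon R,\ a(u)\le\varepsilon}t_R(u),$$
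$$\tau=\tau(S)=\lim_{\varepsilon\to0}\limsup_{R\to\infty}T(R,\varepsilon).$$

**Theorem C.** Let $S$ have rank one. Then $c_M<\infty$, and:

1. If $\tau<\infty$, then $N(R)=O(R^2)$.
2. If (E) holds, then $\liminf N(R)/R^2\ge c_M$ and
$$c_M+\tau/C\le\limsup N(R)/R^2\le c_M+C\tau.$$
3. If $\tau=0$, the logarithmic averages of $N(R)/R^2$ converge to $c_M$.

Call a pair *$\varepsilon$-cuspidal via $u\in\mathcal U$* if $|u|\le\varepsilon R$, $|u\wedge z|\le\varepsilon$ and $|u\wedge w|\le\varepsilon$. Call it *$\varepsilon$-cuspidal* if this holds for some $u$.

**Lemma 2.** Let $0<\eta<1$, and let $\varepsilon$ be small in terms of $\eta$. With constants independent of $\eta$ and $\varepsilon$:

(a) The number of pairs in $R(\Omega\setminus\eta\Omega)$ that are $\varepsilon$-cuspidal via $u$ is $O(R^2t_R(u))$. It is zero unless $a(u)\lesssim\varepsilon$. So the total over $u$ is $O(R^2T(R,C\varepsilon))$.

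(b) The number of $\varepsilon$-cuspidal pairs in $R\Omega$ is $\gtrsim R^2T(R,\varepsilon/C)$.

*Proof.* (a) The longer vector, say $z$, has length $\gtrsim\eta R$. By Lemma 1(b) it is not parallel to $u$, so $a(u)\lesssim|z\wedge u|\le\varepsilon$. By Lemma 1(c) there are $O(R/|u|)$ choices of $z$.

Given $z$, the vector $w$ lies on one of $O(1)$ lines parallel to $u$. On each line, the conditions $|w|\lesssim R$ and $|z\wedge w|\le A$ confine it to a segment of length $O(\min\{R,|u|/a(u)\})$. This leaves $O(\min\{R/|u|,1/a(u)\})$ choices of $w$. The product of the two bounds is $O(R^2t_R(u))$.

(b) Let $u$ occur in $T(R,\varepsilon/C)$. Take a cylinder of area $a(u)$ in direction $u$, with core holonomy $u'$. It is crossed by saddle connections $z_j=z_0+ju'$, $j\in\mathbb Z$, where $|z_0|\lesssim|u|$. They satisfy $|z_j\wedge z_k|=|j-k|\,a(u)$.

Take $j\ne k$ with $|j-k|\le A/a(u)$ and with $|j|,|k|$ at most a small multiple of $R/|u|$. This gives $\gtrsim R^2t_R(u)$ cuspidal pairs in $R\Omega$. Each pair determines $u$, because $z_j-z_k$ is parallel to $u$. ∎

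For $\Phi\ge0$ on $\mathbb R^4$ put
$$\widehat\Phi(\theta,Y)=\sum_{\substack{\text{pairs }(z,w)\text{ on }Y\\ |z_2|<z_1/2}}\Phi(z_1e_\theta,w_1e_\theta),\qquad m(\Phi)=\int_0^{2\pi}\!\!\int_M\widehat\Phi\,d\mu\,d\theta.$$
Then $m$ is a measure, not yet known to be locally finite, and $c_M=m(\Omega)$. Let $B_\varepsilon(R,\Phi)$ be $R^{-2}$ times the sum of $\Phi(z/R,w/R)$ over the pairs on $S$ that are not $\varepsilon$-cuspidal.

**Lemma 3.** Let $0\le\Phi\in C_c(\mathbb R^4\setminus0)$. Then $B_\varepsilon(R,\Phi)=O_{\varepsilon,\Phi}(1)$. If (E) holds, then
$$\limsup_{R\to\infty}B_\varepsilon(R,\Phi)\le m(\Phi),\qquad\lim_{\varepsilon\to0}\liminf_{R\to\infty}B_\varepsilon(R,\Phi)=m(\Phi).$$
Without (E), the same holds for the logarithmic averages of $B_\varepsilon$.

*Proof.* Suppose first that $\operatorname{supp}\Phi\subset\{z\ne0\}$.

*Step 1: comparison with circle averages.* For a pair $(z,w)$ on $S$, write $g=g_{R,\theta}$ and $(z',w')=(gz,gw)$. The set $J(z)$ of $\theta$ with $|z_2'|<z_1'/2$ is an interval of length $2\arctan(1/(2R^2))\sim R^{-2}$. For $\theta\in J(z)$,
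$$z/R=z_1'e_\theta+R^{-2}z_2'e_{\theta+\pi/2},\qquad w/R=w_1'e_\theta+R^{-2}w_2'e_{\theta+\pi/2},\qquad w_2'=\frac{z\wedge w+z_2'w_1'}{z_1'} .$$
Suppose that either $(z,w)/R$ or $(z_1'e_\theta,w_1'e_\theta)$ lies in $\operatorname{supp}\Phi$. Then $z_1'\asymp1$, the vectors $z',w'$ are bounded, and these two points differ by $O(R^{-2})$. Moreover,
$$\ell(g)\le\varepsilon/C\ \Longrightarrow\ (z,w)\text{ is $\varepsilon$-cuspidal}\ \Longrightarrow\ \ell(g)\le C\varepsilon.$$
The first implication holds because $|u|\le R|gu|$ and $g$ preserves cross products. For the second, the first coordinate of $gu$ is at most $\varepsilon$ in size, and $|gu\wedge z'|\le\varepsilon$ then bounds the second coordinate.

If $\ell(g)\ge\varepsilon/C$, then Lemma 1(b,c), applied to the $u$ minimising $|gu|$, gives $\widehat\Phi(\theta,gS)\le K_\varepsilon$ for some constant $K_\varepsilon$. Let $\chi\in C_c(M)$ with $0\le\chi\le1$. For $\varepsilon$ small in terms of $\chi$, we have $\chi(gS)=0$ whenever $\ell(g)\le C\varepsilon$. Therefore
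$$\int\chi(gS)\,\widehat\Phi(\theta,gS)\,d\theta\ \le\sum_{\text{non-cuspidal}}\int_{J(z)}\Phi(z_1'e_\theta,w_1'e_\theta)\,d\theta\ \le\int\min\{\widehat\Phi(\theta,gS),K_\varepsilon\}\,d\theta. \tag{4}$$
The right inequality holds for every $\varepsilon$. Applied to a larger test function, it shows that only $O_\varepsilon(R^2)$ pairs are involved. This gives $B_\varepsilon=O(1)$. By uniform continuity of $\Phi$, the middle term of (4) is $B_\varepsilon(R,\Phi)+o(1)$.

*Step 2: $\widehat\Phi$ is continuous almost everywhere.* In a period chart of $M$, consider the countably many relations $z\wedge w=0$, $z\wedge w=\pm A$ and $z=w$ between periods of integral classes. Each holds either identically or on a null set. Discard these null sets, the self-crossing locus of $M$, and the surfaces with a period of slope $\pm1/2$.

Let $Y$ be a remaining surface, and let $Y_j\to Y$ in $M$. The saddle connections of $Y$ persist on $Y_j$. Conversely, take saddle connections of bounded length on $Y_j$. Along a subsequence they lie in one homotopy class and converge to a chain of parallel saddle connections on $Y$. By the choice of $Y$, this chain stays parallel on $Y_j$, so it stays geodesic. Uniqueness of geodesics in a homotopy class shows that the chain is a single saddle connection.

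So the saddle connections of bounded length, their coincidences, and the conditions in the sum defining $\widehat\Phi$ are stable near $Y$. Hence $\widehat\Phi$ is continuous at $(\theta,Y)$.

*Step 3: passing to the limit.* Assume (E). A weak limit of the measures on an arc of the circles is horocycle invariant and dominated by a multiple of $\mu$. Since $\mu$ is horocycle ergodic, this limit is a multiple of $\mu$. So $(\theta,g_{R,\theta}S)$ equidistributes to $d\theta\otimes\mu$. For logarithmic averages, this equidistribution holds for every $S$ by [EMM, Theorem 2.6].

The outer integrands in (4) are bounded and almost everywhere continuous. Let $R\to\infty$, and then let $\chi\uparrow1$. This proves the lemma when $\operatorname{supp}\Phi\subset\{z\neq0\}$.

For support in $\{w\ne0\}$, exchanging $z$ and $w$ gives the same statement with a measure $m'$. The measures $m$ and $m'$ agree on test functions supported in $\{z\ne0,\ w\neq0\}$, because they describe the same limit. Neither charges $\{z=0\}\cup\{w=0\}$, because almost no surface has a vertical saddle connection. A partition of unity finishes the proof. ∎

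*Proof of Theorem C.* Take $\eta=1/2$ and a fixed small $\varepsilon$. Lemmas 2(a) and 3 give
$$N(R)-N(R/2)\lesssim R^2\big(1+T(R,C\varepsilon)\big).$$
Summing over dyadic scales proves part 1.

If $\tau(S)<\infty$, part 1 and Lemma 3 show that $m$ is locally finite. The measure $m$ depends only on $M$. Sections 4 and 5 show, without using this theorem, that $M$ always contains a surface with dense orbit and $\tau=0$. So $m$ is always locally finite.

Rescaling $R$ in Lemma 3 shows that $m$ is homogeneous of degree two. Hence $c_M<\infty$ and $m(\partial\Omega)=0$.

Now approximate the indicator of $\Omega\setminus\eta\Omega$ from above and below by test functions. Lemmas 2(b) and 3 give the lower bounds in part 2. If $\tau<\infty$, then $\bar c=\limsup N(R)/R^2$ is finite. Lemmas 2(a) and 3 give
$$\bar c\le c_M+C\tau+\eta^2\bar c ,$$
and we let $\eta\to0$. The same argument with logarithmic averages proves part 3. ∎

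*Remark.* If $A=0$, there are only $O(1)$ choices of $w$ in Lemma 2(a). The cuspidal count is then $O(\sum_{|u|\le\varepsilon R}R/|u|)=O(\varepsilon R^2)$. So for $A=0$, property (E) alone gives $N(R)\sim c_MR^2$.

## 4. Torus covers

Let $\Lambda$ have covolume one. Take $\mathcal U$ to be the primitive vectors of $\Lambda$, one from each pair $\pm u$.

Fix $\xi\notin\mathbb Q\Lambda$. Put $h(u)=\operatorname{dist}(\xi\wedge u,\mathbb Z)$. This vanishes for at most one $u\in\mathcal U$. Let $t_R^\xi(u)$ be $t_R(u)$ with $h(u)$ in place of $a(u)$.

For $r\in\mathbb Q\Lambda$ of order $q$ modulo $\Lambda$, the lattice $\Lambda_r=\{u\in\Lambda:r\wedge u\in\mathbb Z\}$ has index $q$. Call $r$ *$R$-resonant* if
$$q\le(\log R)^2\quad\text{and}\quad|\xi-r|\le(\log R)^4/R.$$
Distinct points of order at most $(\log R)^2$ are $\gtrsim(\log R)^{-4}$ apart. So for large $R$ there is at most one resonant point. Its order tends to infinity with $R$, since $\xi\notin\mathbb Q\Lambda$. Using $|\xi-r|\ge\operatorname{dist}(q\xi,\Lambda)/q$, we get
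$$\frac{\log R}{\psi(q)}\le\beta(\xi)+o(1)\quad\text{for the resonant point.} \tag{5}$$

We use a standard bound. If the points of a lattice in a symmetric convex body span the ambient space, their number is $O(\text{volume}/\text{covolume})$.

**Lemma 4.** Let $U_0\ge1$ and $\varepsilon<1/4$, and let $R$ be large. Consider the $u\in\mathcal U$ with $U_0\le|u|\le\varepsilon R$ and $0<h(u)\le\varepsilon$. If there is an $R$-resonant point $r$, omit those in $\Lambda_r$. The sum of $t_R^\xi(u)$ over the remaining $u$ is
$$O(\varepsilon+U_0^{-2}+1/\log R).$$

*Proof.* Given $u$, take the power $U$ of two with $U/2<|u|\le U$. Take the least $j\ge0$ with $h(u)\le2^jU/R$. Then $2^jU/R\le2\varepsilon$ and $t^\xi_R(u)\lesssim2^{-j}U^{-2}$. Put
$$\mathcal B(U,j)=\{(u,k)\in\Lambda\times\mathbb Z:\ |u|\le U,\ |\xi\wedge u-k|\le2^jU/R\}.$$
Let $n(U,j)$ be the number of remaining $u$ that occur in this set. We must bound $\sum2^{-j}U^{-2}n(U,j)$ over $U\ge U_0$ and $2^jU/R\le2\varepsilon$.

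There are $O(\log R)$ values of $U$, and $n(U,j)\lesssim U^2$. So the terms with $2^j>(\log R)^2$ contribute $O(1/\log R)$. The terms with $n(U,j)\le1$ contribute $O(U_0^{-2})$. For each other term there are two cases.

*Case 1: $\mathcal B(U,j)$ spans $\mathbb R^3$.* Then $n(U,j)\lesssim2^jU^3/R$. These terms contribute
$$\lesssim\sum_{U\le2\varepsilon R}\frac UR\Big(1+\log\frac{2\varepsilon R}U\Big)\lesssim\varepsilon.$$

*Case 2: $\mathcal B(U,j)$ spans a plane.* Two independent vectors $u$ occur. So the plane is the graph $k=r'\wedge u$ for some $r'\in\mathbb Q\Lambda$, say of order $q'$. Every $u$ that occurs lies in $\Lambda_{r'}$ and satisfies $|(\xi-r')\wedge u|\le2^jU/R$. Hence
$$n(U,j)\lesssim\frac{U^2}{q'}\min\Big\{1,\frac{2^j}{R|\xi-r'|}\Big\}.$$
The point $r'$ is not resonant, because $\Lambda_{r'}$ contains vectors that were not omitted. As $2^j\le(\log R)^2$, we get $n(U,j)\lesssim U^2(\log R)^{-2}$. These terms contribute $O(1/\log R)$. ∎

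**Lemma 5.** If $r$ has order $q\ge2$ and $1\le U_0\le q^3\le U_1$, then
$$\sum_{\substack{u\in\mathcal U\cap\Lambda_r\\U_0\le|u|\le U_1}}\frac1{|u|^2}=\frac6\pi\,\frac{\log U_1}{\psi(q)}+O\Big(U_0^{-2}+\frac{\log q}q\Big).$$

*Proof.* Let $P(U)$ count the $u\in\mathcal U\cap\Lambda_r$ with $|u|\le U$. The standard bound gives $P(U)\lesssim1+U^2/q$. So the range $|u|\le q^3$ contributes only to the error term.

The group $\Lambda_r/q\Lambda$ is cyclic of order $q$. The primitive vectors of $\Lambda$ in $\Lambda_r$ lie in its $\varphi(q)$ generating classes. By Möbius inversion, the number of primitive vectors of length at most $U$ in one such class is
$$\sum_{\substack{k\lesssim U\\(k,q)=1}}\mu_{\text{Möb}}(k)\Big(\frac{\pi U^2}{k^2q^2}+O\Big(1+\frac U{kq}\Big)\Big)=\frac{6U^2}{\pi\varphi(q)\psi(q)}+O(U\log2U).$$
Thus $P(U)=3U^2/(\pi\psi(q))+O(qU\log2U)$. Partial summation over $q^3<|u|\le U_1$ finishes the proof. ∎

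### Proof of Theorem A(1)

The smallest area of a cylinder in direction $u$ on the marked torus is
$$a_0(u)=\min\big(\{1\}\cup\{\operatorname{dist}((x_i-x_j)\wedge u,\mathbb Z)\}_{i,j}\setminus\{0\}\big).$$
We have $a(u)\ge a_0(u)$. For balanced covers we also have $a(u)\le d\,a_0(u)$.

Rational differences $x_i-x_j$ contribute only values bounded away from zero. So for small $\varepsilon$,
$$T(R,\varepsilon)\le\sum_{\xi=x_i-x_j\notin\mathbb Q\Lambda}\ \ \sum_{|u|\le\varepsilon R,\ 0<h(u)\le\varepsilon}t_R^\xi(u).$$
For fixed $U_0$, the terms with $|u|<U_0$ tend to zero as $R\to\infty$. Bound the others by Lemmas 4 and 5 and by (5). Letting $U_0\to\infty$ and $\varepsilon\to0$ gives $\tau\lesssim\beta$. Since (E) holds, Theorem C gives part 1.

We also supply the surface required in the proof of Theorem C. The orbit closure $M$ of a torus cover is defined over $\mathbb Q$ [Wr1]. So, when the absolute periods are held fixed, each $x_i-x_j$ is either a constant torsion point or moves freely in the torus. By the Borel–Cantelli lemma, $\beta=0$ for $\mu$-almost every surface, and hence $\tau=0$. Almost every surface also has dense orbit in $M$. ∎

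### Proof of Theorem A(2)

We may assume $\beta>0$. Choose $\xi=x_i-x_j$ with $\beta(\xi)=\beta$. Since $\psi(q')\le\psi(q)$ whenever $q'\mid q$, there are points $r\to\xi$ of exact orders $q\to\infty$ such that, with $\delta=\xi-r$,
$$\liminf\frac{\log(1/|\delta|)}{\psi(q)}\ge\beta.$$
Take
$$R=\frac1{|\delta|\log(1/|\delta|)}. \tag{6}$$
Then $R|\delta|\to0$ and $\liminf(\log R)/\psi(q)\ge\beta$.

For $u\in\mathcal U\cap\Lambda_r$ with $|u|\le\varepsilon R$, we have $h(u)=|\delta\wedge u|\le|\delta||u|=o(1)$. Apart from at most one $u$ with $h(u)=0$, these vectors satisfy $a(u)\le d|\delta||u|$. So they occur in $T(R,\varepsilon)$ with $t_R(u)=|u|^{-2}$. Lemma 5, with $U_0$ arbitrarily large, gives $\tau\ge6\beta/\pi$. Now apply Theorem C. ∎

### Proof of Theorem A(3)

Put $\xi=x_2-x_1$. By part 1 we may assume $\beta>0$. On a balanced cover, saddle connections project and lift to saddle connections. So the set $\mathrm{Hol}(S)$ is that of the marked torus.

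Let $|u|\le\varepsilon R$ and $0<h(u)\le\varepsilon$. The holonomies with $0<|z\wedge u|\le\varepsilon$ are those of the saddle connections crossing the thin cylinder. They form two arithmetic progressions $\pm(z_0+\mathbb Zu)$. Count lattice points in a disc of radius $R/|u|$ for each of the four choices of signs. The number of $(z,w)$ from these progressions in the ball of radius $R$ is
$$(4\pi+O(\varepsilon))\,R^2/|u|^2. \tag{7}$$

*Upper bound.* We bound the cuspidal pairs in $R(\Omega\setminus\eta\Omega)$. For $u$ in the resonant lattice with $|u|\ge U_0$, use (7), Lemma 5 and (5). Pairs with one vector parallel to $u$ number $O(R/|u|)$, which fits into the error in (7). For all other $u$, use Lemma 2(a) and Lemma 4 as before. Together with Lemma 3, this shows that $\bar c=\limsup N(R)/R^2$, which is finite, satisfies
$$\bar c\le c_M+(4\pi+O(\varepsilon))\frac6\pi\beta+O(\varepsilon+U_0^{-2})+\eta^2\bar c.$$
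Hence $\bar c\le c_M+24\beta$.

*Lower bound.* Take $R$ as in (6), and $u\in\mathcal U\cap\Lambda_r$ with $U_0\le|u|\le\varepsilon R$ and $h(u)\neq0$. Every $(z,w)$ counted in (7) satisfies
$$|z\wedge w|\le2Rh(u)/|u|\le2R|\delta|\le A$$
eventually, so it is a cuspidal pair. Different $u$ give different pairs. Indeed, exactly one of $\pm z$ lies in $\xi+\Lambda$, and subtracting $\delta$ from it gives a nonzero vector parallel to $u$. Lemmas 3 and 5 now give $\bar c\ge c_M+24\beta$.

*Lower limit.* For the same points $r$, take $R'=|\delta|^{-2}$. Then $q\le(\log R')^2$ eventually, but $r$ is too far from $\xi$ to be $R'$-resonant. Any other resonant point would lie within $2R'^{-1/2}$ of $r$, contradicting the separation noted above. So there is no $R'$-resonant point. The upper bound argument along this sequence gives $N(R')/R'^2\to c_M$.

Finally, $N(R)/R^2$ has only upward jumps. It therefore takes every intermediate value as it descends from near its upper limit to near its lower limit. ∎

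*Proof of the Corollary.* The holonomy set is that of the marked torus, so we may apply Theorem A to the marked torus itself. This also covers the disconnected covers allowed in [Fe]. By Ratner's orbit closure theorem, the absence of integer relations means that its orbit is dense among $n$-marked tori of the same area. The constant $c_M$ depends only on the orbit closure. It therefore equals its value at a surface satisfying the hypotheses of [Fe]. After rescaling, that value is (1). ∎

## 5. The non-arithmetic case

Now let $S$ have rank one and not cover a torus. The main step is a power saving for thin cylinders.

**Proposition 6.** There is $\kappa>0$ such that, for $U\ge1$ and $0<\varepsilon\le1$,
$$\#\{u\in\mathcal U:\ |u|\le U,\ a(u)\le\varepsilon\}\lesssim U^2(\varepsilon+1/U)^\kappa.$$

*Proof of Theorem B from Proposition 6.* Split the $u$ with $U/2<|u|\le U\le R$ according to whether $a(u)\le(U/R)^{1/2}$. Their total weight $\sum t_R(u)$ is
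$$\lesssim U^{-\kappa}+(U/R)^{\kappa/2}+(U/R)^{1/2}.$$
Sum this over dyadic $U$ with $U_0\le U\le2\varepsilon R$. The terms with $|u|<U_0$ tend to zero as $R\to\infty$. Letting $U_0\to\infty$ and $\varepsilon\to0$ gives $\tau=0$. Now apply Theorem C. ∎

To prove Proposition 6 we may assume that $\Sigma$ consists of cone points. Otherwise, pass to a double cover branched over the regular points of $\Sigma$, and over one cone point if parity requires it. This changes circumferences and areas by bounded factors. As usual, we also pass to a finite manifold cover of the stratum on which the points of $\Sigma$ are labelled.

### 5.1 The conjugate bundle

The space $TM$ is defined over a totally real number field $\mathbf k$, its field of definition [Wr1, Fi1]. If $\mathbf k=\mathbb Q$, the plane $p(TM)$ would be rational, and $S$ would cover a torus. So there is a non-identity embedding $\sigma:\mathbf k\to\mathbb R$.

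Let $W=H_1(Y,\Sigma;\mathbb R)/\operatorname{Ann}(TM)$ be the flat bundle dual to $TM$. Let $W_0\subset W$ be the image of absolute homology. Holonomy factors through $W$ and restricts to an isomorphism $W_0\to\mathbb R^2$.

Define $W_0^\sigma\subset W^\sigma$ in the same way from the Galois conjugate of $TM$. There is a flat $\sigma$-semilinear injection $v\mapsto v^\sigma$ from the $\mathbf k$-points $W(\mathbf k)$ to $W^\sigma$. It satisfies $v^\sigma\in W_0^\sigma$ only if $v\in W_0$. We identify fibres along $G$-orbits by parallel transport.

On $W^\sigma$ use the norm
$$\|v\|_Y=\inf\Big\{\sum|s_i|\operatorname{length}_Y(\gamma_i):\ v=\sum s_i\gamma_i^\sigma,\ \gamma_i\text{ saddle connections}\Big\}.$$
This is a quotient of the dual of the norm of [AGY]. It is continuous in $Y$, invariant under rotations, and satisfies $\|v\|_{gY}\le\|g\|\,\|v\|_Y$.

Fix a compactly supported, absolutely continuous, $\mathrm{SO}(2)$-bi-invariant probability measure $\rho$ on $G$. Let $Y_n=g_n\cdots g_1Y$ be the associated random walk. We use the following results.

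**(H1)** The algebraic hull of the cocycle on a nontrivial Galois conjugate of $TM$ consists of all linear maps that act trivially on the kernel of $p$ and symplectically on the quotient [EFW, Theorem 1.2]. Dually, every nonzero measurable $G$-invariant subbundle of $W^\sigma$ contains $W_0^\sigma$.

**(H2)** The monodromy on $W_0^\sigma$ is Zariski dense in $\mathrm{SL}_2$, and its Lyapunov exponents are nonzero [Fi2]. The top exponent of the random walk on $W_0^\sigma$ is then positive, since the walk tracks a geodesic sublinearly.

**(H3)** Fix finitely many functions in $C_c(M)$ and a tolerance. There is a finite union $\mathcal N$ of proper invariant submanifolds with the following property. For large $n$, the Cesàro averages of the laws of $Y_1,\dots,Y_n$ agree with $\mu$ on these functions to within the tolerance, uniformly for $Y$ in any compact subset of $M\setminus\mathcal N$ [EMM, Theorem 2.9].

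**(H4)** For any such $\mathcal N$ there is a rotation-invariant function $f:M\to[1,\infty]$ that is finite off $\mathcal N$ and has sublevel sets relatively compact in $M\setminus\mathcal N$. It satisfies $\int f(g_{R,\theta}Y)\,d\theta\lesssim f(Y)$ for $R\ge1$. For some $b$ and all large $n$, it satisfies $\mathbb Ef(Y_n)\le\frac12f(Y)+b$ [EMM, Proposition 2.13 and §3.1].

Note that $f(S)<\infty$, because $S$ lies in no proper invariant submanifold of $M$.

**Lemma 7.** There are $f$ as in (H4) and $s,\kappa_1>0$ such that, for all $Y\in M$, all $0\ne v\in W_Y^\sigma$ and all $R\ge1$,
$$\int_0^{2\pi}\|v\|_{g_{R,\theta}Y}^{-s}\,d\theta\lesssim R^{-\kappa_1}f(Y)\,\|v\|_Y^{-s}.$$

*Proof.* Put $D_n(Y,v)=\mathbb E\log(\|v\|_{Y_n}/\|v\|_Y)$.

*Step 1: expansion on compact sets.* We claim that there are $\lambda>0$ and $\mathcal N$ such that, for each compact $F\subset M\setminus\mathcal N$,
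$$D_n(Y,v)\ge\lambda n-C_F\qquad(Y\in F,\ v\ne0,\ n\ge0). \tag{8}$$

Suppose not. For each $j$, apply (H3) to the first $j$ members of a dense sequence in $C_c(M)$ with tolerance $1/j$, and use the failure of (8) with $\lambda=1/j$. We obtain starting points and times $n_j\to\infty$ with $D_{n_j}<n_j/j$, whose Cesàro laws on $M$ tend to $\mu$.

The corresponding Cesàro laws on $\mathbb P(W^\sigma)$ subconverge to a stationary probability measure. It projects to $\mu$ and gives $D_1$ a nonpositive integral. Since $\mu$ is ergodic, some ergodic component has the same two properties. By Birkhoff's theorem, the linear subspace
$$Z_Y=\Big\{v:\ \limsup\tfrac1n\log\|v\|_{Y_n}\le0\text{ almost surely}\Big\}$$
is nonzero for $\mu$-almost every $Y$.

By Fubini's theorem, $Z_Y\subset Z_{gY}$ for $\rho$-almost every $g$. Invariance of $\mu$ forces equality of dimensions almost everywhere. The elements of $G$ that preserve $Z$ almost everywhere thus form a subgroup of positive Haar measure, which must be $G$. By (H1), $Z\supset W_0^\sigma$. This contradicts (H2), and (8) follows.

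*Step 2: a drift inequality.* Take $f$ for this $\mathcal N$. Replace $\rho$ by a convolution power so that $\mathbb Ef(Y_1)\le\frac12f(Y)+b$. Let $F$ be the closure of $\{f\le4b\}$.

Off $F$ we have $\mathbb Ef(Y_1)\le\frac34f(Y)$. So the expected hitting time of $F$ is $O(\log f(Y))$. Put $\omega_n=\min\{n\log2,\log f(Y)\}$. The increments of $\log\|v\|$ are bounded, so (8) and the strong Markov property give
$$D_n(Y,v)\ge\lambda n-B\,\omega_n-O(1)$$
for some constant $B>0$. Also $\mathbb Ef(Y_n)\le2^{-n}f(Y)+2b$. Jensen's inequality then gives
$$\mathbb E\log\big(f(Y_n)/f(Y)\big)\le-\omega_n+O(1).$$

It follows that the function $\Psi(Y,v)=B\log f(Y)-\log\|v\|_Y$ has expected increment at most $-\lambda n+O(1)$ over $n$ steps, uniformly in $(Y,v)$. Fix $n_0$ for which this is at most $-1$.

The increment $\Delta$ over $n_0$ steps is bounded, since bounded elements of $G$ change $f$ by a bounded factor [EMM, Proposition 2.13(c)]. So $\mathbb Ee^{s\Delta}\le1-s/2$ for small $s>0$. Take also $sB\le1$. Iterating, and using $f\ge1$, we obtain
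$$\mathbb E\|v\|_{Y_n}^{-s}\lesssim e^{-\kappa_0n}f(Y)\|v\|_Y^{-s}$$
for some $\kappa_0>0$.

*Step 3: from the walk to circles.* Let $I(t)$ be the circle average of $\|v\|^{-s}$ at $R=e^t$. Put $t_n=\log\|g_n\cdots g_1\|$. By bi-invariance, $\mathbb E\|v\|_{Y_n}^{-s}=\mathbb EI(t_n)$.

The sequence $t_n$ has increments bounded by some $C_0$ and tends to infinity almost surely. It therefore visits $[t,t+C_0]$ at some time $n\ge t/C_0$. On this interval $I\asymp I(t)$. Hence $I(t)\lesssim\sum_{n\ge t/C_0}\mathbb EI(t_n)$, and Step 2 finishes the proof. ∎

### 5.2 Proof of Proposition 6

**Adapted bases.** Cover the compact set $F$ by finitely many relatively compact period charts of $M$. In each, fix a basis of $W(\mathbf k)$ that begins with a basis of $W_0(\mathbf k)$.

Off $F$, some element of $\operatorname{supp}\rho$ multiplies $f$ by at most $3/4$. So if $Y\in GS$ and $f(Y)\le Q$, where $Q\ge2$, there is $g'\in G$ with $\|g'\|\le Q^{O(1)}$ and $g'Y\in F$. Call the basis at $g'Y$ *adapted to $Y$*. In this basis:

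* $|\det(x,y)|\asymp|\mathrm{hol}\,x\wedge\mathrm{hol}\,y|$ for $x,y\in W_0$.
* For $v\in W(\mathbf k)$, the norm $\|v^\sigma\|_Y$ is within a factor $Q^{O(1)}$ of the largest $\sigma$-conjugate of a coordinate of $v$, in absolute value.
* Take a cylinder of circumference $O(Q)$ on $Y$, with core class $\alpha$ and a crossing saddle connection $\gamma$. Then $\alpha$ and some $\gamma+j\alpha$, $j\in\mathbb Z$, have coordinates of height $Q^{O(1)}$.

The last point holds because both classes have representatives of length $Q^{O(1)}$ on $g'Y\in F$. Here height means multiplicative Weil height. A bounded number of field operations preserves the bound $Q^{O(1)}$. Every conjugate of a nonzero number of height $Q^{O(1)}$ has absolute value between $Q^{-O(1)}$ and $Q^{O(1)}$.

**A local estimate.** We claim that there are a large $K$ and a small $\delta>0$ with the following property. Let $L$ be large, let $H=L^\delta$, and let $Y=gS$ satisfy $f(Y)\le H$. Then the set
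$$\mathcal A=\{u\in\mathcal U:\ |gu|\le2L,\ a(u)\le L^{-K}\}$$
satisfies
$$\#\mathcal A\lesssim L^2/H^2. \tag{9}$$
The exponents written $O(1)$ below do not depend on $K$ or $\delta$.

For each $u\in\mathcal A$, choose a cylinder of area $a(u)$ in that direction. Let $\alpha_u$ be its core and $\gamma_u$ a crossing saddle connection. Splitting $\mathcal A$ into $O(1)$ parts, we may assume that all $\gamma_u$ have the same ordered endpoints. The lines $\gamma_u+\mathbf k\alpha_u$ then lie in one coset of the plane $W_0(\mathbf k)$, and no two are parallel. We may assume that $\mathcal A$ has two distinct elements $u_1,u_2$. Let $v\in W(\mathbf k)$ be the intersection point of their lines.

*All the lines pass through $v$.* Work in a basis adapted to $Y$. There $v$ has height $L^{O(1)}$. For $i=1,2$ we have
$$|\mathrm{hol}\,\alpha_{u_i}\wedge\mathrm{hol}\,v|=a(u_i)\le L^{-K}.$$
By Lemma 1(a), it follows that $|\mathrm{hol}_Yv|\lesssim L^{1-K}$. For any $u\in\mathcal A$ we have $\gamma_u-v\in W_0(\mathbf k)$, and so
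$$|\det(\alpha_u,\gamma_u-v)|\lesssim a(u)+L\,|\mathrm{hol}_Yv|\lesssim L^{2-K}.$$
This determinant is an element of $\mathbf k$ of height $L^{O(1)}$. For $K$ large it must vanish. Thus $v\in\gamma_u+\mathbf k\alpha_u$.

*The conjugate of $v$ is not small.* Suppose $v\in W_0$. Then $\det(\alpha_{u_1},v)$ has height $L^{O(1)}$ and absolute value $\asymp a(u_1)\in(0,L^{-K}]$. This is impossible for $K$ large. So the image of $v$ in $W/W_0$ is nonzero. That image depends only on the common endpoints of the $\gamma_u$, so it takes finitely many values in each chart. Hence
$$\|v^\sigma\|_Y\ge H^{-O(1)}. \tag{10}$$

*Two of the cylinders are rarely short at once.* Put $Y_\theta=g_{2L/H,\theta}Y$ and
$$n(\theta)=\#\{u\in\mathcal A:\ |g_{2L/H,\theta}\,gu|\le2H\}.$$
Lemma 1(a) gives $n(\theta)\lesssim H^2$. By (H4), the set where $f(Y_\theta)>H^3$ has measure $O(H^{-2})$.

Suppose that $f(Y_\theta)\le H^3$ and $n(\theta)\ge2$. Then $v$ is the intersection of two lines that have height $H^{O(1)}$ in a basis adapted to $Y_\theta$. So $\|v^\sigma\|_{Y_\theta}\le H^{O(1)}$. By Lemma 7, (10) and Markov's inequality, such $\theta$ have measure $O(H^{O(1)}L^{-\kappa_1})$. For $\delta$ small, this is $O(H^{-2})$.

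Thus $n(\theta)\le1$ outside a set of measure $O(H^{-2})$, and $\int n(\theta)\,d\theta\lesssim1$. Inequality (3) now gives (9).

**Conclusion.** Given $U$ and $\varepsilon$, put $L=\min\{U,1/\varepsilon\}^{1/K}$ and $H=L^\delta$. If $L$ is bounded, Lemma 1(a) suffices. Otherwise (3) gives
$$\#\{u:|u|\le U,\ a(u)\le\varepsilon\}\lesssim\frac{U^2}{L^2}\int_0^{2\pi}\#\{u:\ |g_{U/L,\theta}u|\le2L,\ a(u)\le L^{-K}\}\,d\theta.$$
Where $f(g_{U/L,\theta}S)\le H$, the integrand is $O(L^2/H^2)$ by (9). The remaining $\theta$ have measure $O(1/H)$ by (H4), and there the integrand is $O(L^2)$ by Lemma 1(a). The total is $O(U^2/H)$. This proves Proposition 6 with $\kappa=\delta/K$. ∎
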